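\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz}
\tikzset{Box/.style={very thick, rounded corners}, thickline/.style={line width=5pt}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\J}{\mathscr{J}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Sy}{\mathscr{S}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A short proof of free transport for subfactor planar algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nelson proved that the Guionnet-Jones-Shlyakhtenko tower of a finite depth subfactor planar algebra is unchanged when the Temperley-Lieb traces are replaced by the free Gibbs traces of a nearly quadratic potential. We give a short proof that stays inside the planar algebra. It uses no earlier transport theorem, no graph embedding and no modular theory, and it applies at any depth.
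\end{abstract}

\maketitle

\section{Introduction}

The standard invariant of an extremal finite index subfactor is a subfactor planar algebra \cite{J99}, and by a theorem of Popa \cite{P95} each subfactor planar algebra $\cP$ arises in this way. Guionnet, Jones, and Shlyakhtenko \cite{GJS10} found a diagrammatic realization. They equip graded algebras $Gr_k^+\cP$ with traces given by the sum of all Temperley-Lieb diagrams, and the completions $M_{k,+}$ form a Jones tower with standard invariant $\cP$.

These traces solve a planar Schwinger-Dyson equation with a quadratic potential $v_0$, and other potentials $v$ were studied in \cite{GJSZJ12}. Nelson \cite{N15b} proved that if $\cP$ has finite depth and $v$ is close to $v_0$, then the resulting traces produce the same tower. His proof places $\cP$ in a graph planar algebra and passes from there to a free Araki-Woods factor. He applies his non-tracial version \cite{N15a} of the transport theorem of Guionnet and Shlyakhtenko \cite{GS14}, and then checks that each step of that construction is given by tangles. The same strategy is used for 2-cabled traces in \cite{CDS14}, and \cite{HN18} adapts \cite{GS14} to algebras of finite weighted graphs.

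In this paper we prove Nelson's theorem directly, including the transport result on which it rests (Theorem \ref{main}). Two observations make the proof short. First, the inner product of $\cP$ gives a norm for which rotating, juxtaposing and capping are contractions. Every estimate then reduces to one for a scalar power series, and coordinates are never needed. Second, the passage from the free Monge-Amp\`ere equation to the Schwinger-Dyson equation takes a single computation if one integrates by parts against the right vector field (Proposition \ref{MAtoSD}). This replaces the route of \cite{GS14,N15a,HN18}, which transforms the conjugate variables and then rewrites the equation in stages until both sides are cyclic gradients. As by-products, finite depth is no longer required, and the size of the allowed perturbation does not depend on $\cP$. Section \ref{AW} is not used in the proof. It shows that our hypotheses contain those of \cite{N15b}, and recovers the statements made there about the Araki-Woods factor.

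Several ingredients are borrowed, although we prove them all. The Monge-Amp\`ere equation, its solution as a cyclically symmetric fixed point, and the inversion of the transport by iteration are due to \cite{GS14}, and appear as tangles in \cite{N15b}. Diagrammatic differential calculus is developed in \cite{GJSZJ12,N15b,CDS14}. Proposition \ref{MAtoSD} is an infinitesimal form of Voiculescu's change of variables formula \cite{V94}; compare the push-forward of free Gibbs laws in \cite{JLS21}. Lemma \ref{unique} follows Guionnet and Maurel-Segala \cite{GMS06}, and Lemma \ref{faithful} follows Mai, Speicher, and Weber \cite{MSW17}. For the unperturbed tower, the graph was removed from the construction in \cite{JSW10,KS09}.

\section{Planar Algebras}

Our conventions are those of \cite{GJS10,N15b}. A subfactor planar algebra $\cP$ with loop parameter $\delta$ consists of finite dimensional spaces $\cP_{n,\pm}$ of \emph{boxes} with $2n$ strings, with an action of shaded planar tangles and an involution $*$ compatible with reflection. One requires that $\cP_{0,\pm}=\C$, that the form $\langle x,z\rangle$ obtained by joining $x^*$ to $z$ be positive definite, and that closed diagrams be invariant under isotopies of the sphere.

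Let $\cP_n$ be the orthogonal sum $\cP_{n,+}\oplus\cP_{n,-}$. Every diagram is summed over its two shadings, with mismatched terms equal to zero. We write $\rho$ for rotation by one string and $x\wedge_0z$ for juxtaposition.

\subsection{Admissible norms}

\begin{defi}\label{adm}
A choice of norm on each $\cP_n$ is \emph{admissible} if
\begin{enumerate}
\item $\rho$ and $*$ are isometries;
\item $\|x\wedge_0z\|\le\|x\|\|z\|$; and
\item joining two adjacent strings by a cap is a contraction.
\end{enumerate}
\end{defi}

A diagram assembled from boxes by rotating, juxtaposing and capping then has norm at most the product of the norms of the boxes. This applies in particular to two boxes joined along consecutive strings. We need no other estimate on tangles.

\begin{ex}\label{hilbert}
The norm $\|x\|=\delta^{n/2}\langle x,x\rangle^{1/2}$ on $\cP_n$ is admissible. Property (1) follows from sphericality. Property (2) holds with equality on boxes of the same shading. For (3), a cap is the adjoint of the insertion of a cup, and that insertion multiplies $\langle x,x\rangle$ by $\delta$.
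\end{ex}

We fix an admissible norm from now on. The reader may keep this example in mind until Section \ref{AW}.

\subsection{The Guionnet-Jones-Shlyakhtenko construction}

Draw the boxes in $Gr_k^\pm\cP=\bigoplus_{n\ge k}\cP_{n,\pm}$ with $k$ strings on the left, $k$ on the right, and the rest on top. Horizontal concatenation $\wedge_k$ and left-right reflection $\dagger$ make $Gr_k\cP=Gr_k^+\cP\oplus Gr_k^-\cP$ a $*$-algebra. Adding a horizontal string underneath defines inclusions $I_k\colon Gr_k\cP\to Gr_{k+1}\cP$.

Let $t\in Gr_0[[\cP]]=\prod_n\cP_n$. To \emph{attach} $t$ to $d$ consecutive strings of a box is to join them to the component of $t$ with $d$ strings, whose distinguished interval faces away from the box. The result is zero if $d$ is odd. We call $t$ \emph{$r$-bounded} if its constant term is $1$ and this operation always has norm at most $r^d$. The sum $TL_\infty$ of all Temperley-Lieb diagrams is rotation invariant. It is also $2$-bounded, because the number of diagrams on $2j$ points is the Catalan number $c_j\le 2^{2j}$.

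For $x\in Gr_k\cP$, define $Tr_k^t(x)\in\cP_0=\C^2$ by attaching $t$ to the top strings, joining the left strings to the right ones underneath, and dividing by $\delta^k$. Its coordinates are $Tr^t_{k,\pm}(x)$, and we omit $t$ when $t=TL_\infty$. The following description of the unperturbed tower is the only result we quote in proving Theorem \ref{main}.

\begin{thm}[\cite{GJS10}]\label{GJS}
$Tr_{k,\pm}$ is a faithful tracial state on $Gr_k^\pm\cP$, and its GNS representation $\pi_k$ is by bounded operators. The maps $I_k$ extend to inclusions $i_k\colon M_{k,\pm}\to M_{k+1,\pm}$ of the generated von Neumann algebras. If $\delta>1$, then $\{M_{k,+}\}_{k\ge0}$ is a Jones tower of $\mathrm{II}_1$ factors with standard invariant $\cP$.
\end{thm}

We write $A_{k,\pm}$ for the norm closure of $\pi_k(Gr_k^\pm\cP)$.

\section{Free Differential Calculus}

\subsection{The differential operators}

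We divide the strings of a box into \emph{active} strings, which play the role of variables, and \emph{passive} strings. The \emph{degree} is the number of active strings. In $Gr_k\cP$ the top strings are active. Two other kinds of boxes are needed:
\[
\begin{tikzpicture}[thick,scale=.5]
\draw[Box] (0,0) rectangle (2,1); \node at (1,.5) {$p$};
\draw[thickline] (1,1)--(1,2); \draw (1,0)--(1,-1);
\begin{scope}[xshift=6cm]
\draw[Box] (0,0) rectangle (2,1); \node at (1,.5) {$m$};
\draw[thickline] (0,.5)--(-1,.5); \draw[thickline] (2,.5)--(3,.5);
\draw (1,0)--(1,-1); \draw (1,1)--(1,2);
\end{scope}
\begin{scope}[xshift=16cm]
\node[left] at (-.2,.5) {$p\cdot q=$};
\draw[Box] (0,0) rectangle (2,1); \node at (1,.5) {$p$};
\draw[Box] (3,0) rectangle (5,1); \node at (4,.5) {$q$};
\draw[thickline] (1,1)--(1,2); \draw[thickline] (4,1)--(4,2);
\draw (1,0) arc(180:360:1.5 and 1);
\end{scope}
\end{tikzpicture}
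\]
Thick lines stand for blocks of active strings. A \emph{field} $p$ has one passive string, its \emph{root}. A \emph{matrix} $m$ has two, a root below and a \emph{slot} above. We use the same words for formal series of such boxes, and say \emph{polynomial} for finite sums.

The products $mm'$ and $mp$ are formed by joining the root of the second factor to the slot of $m$. Matrices form an algebra whose unit $1$ is a vertical string. A vertical string with an active upper end is the identity field $\iota$. The map $p\mapsto\iota\cdot p$ turns the root into the first string, and identifies fields with series in $Gr_0[[\cP]]$ without constant term. The quadratic potential is $v_0=\frac12\,\iota\cdot\iota$.

Let $y,h,p$ be fields and let $x$ be a series of any kind. We define:
\begin{itemize}
\item the \emph{substitution} $x\circ y$, by joining a copy of $y$, along its root, to every active string of $x$;
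\item the \emph{derivative} $D_hx$, by joining $h$ to one active string of $x$, summed over all choices;
\item the \emph{Jacobian} $\J p$, a matrix, by declaring one active string of $p$ to be the slot, summed over all choices;
\item the \emph{cyclic gradient} $\D x$ of $x\in Gr_0[[\cP]]$, a field, by declaring one string to be the root, summed over all choices.
\end{itemize}
Let $\Sy$ be the projection of $Gr_0[[\cP]]$ that deletes the constant term and averages every other component over its rotations. Then $\D\Sy=\D$ and $\D v_0=\iota$, and $\iota\cdot\D x=2n\,\Sy x$ for $x\in\cP_n$.

Fields have degree at least one, so each coefficient in these operations is a finite sum. Substitution is associative, $D_h$ is a derivation of the matrix algebra, and $D_hp=(\J p)h$. Sorting terms according to the box that contains the chosen string gives the usual rules
\begin{gather}
\J(p\circ y)=\big((\J p)\circ y\big)\J y,\qquad \J(D_hy)=D_h\J y+\J y\,\J h,\label{chain}\\
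D_h(x\circ y)=(D_px)\circ y\quad\text{whenever}\quad D_hy=p\circ y.\label{chain2}
\end{gather}

\subsection{Power series and Banach algebras}

If $x$ has components $x_d$ of degree $d$, put $\|x\|_r=\sum_d\|x_d\|r^d$. If a matrix $m$ has components $m_{a,b}$ with $a$ left and $b$ right strings, put
\[
\|m\|_{r,s}=\sum_{a,b}\|m_{a,b}\|r^as^b,\qquad \|m\|_r=\|m\|_{r,r}.
\]
By admissibility these norms are submultiplicative for all the products above, and $\Sy$ is a contraction. In particular the completion $(Gr_k\cP)^{(r)}$ is a Banach $*$-algebra. Note that $\|\iota\cdot p\|_r=r\|p\|_r$, and that $y\mapsto x\circ y$ is $\|\cdot\|_r$-continuous when $x$ is a polynomial.

\begin{lem}\label{est}
Let $0<r<s$. Then $\|x\circ(\iota+h)\|_r\le\|x\|_{r+\|h\|_r}$, and
\[
\|x\circ(\iota+h)-x\|_r\le\frac{\|x\|_s\|h\|_r}{s-r}\qquad\text{if }\|h\|_r\le s-r.
\]
Moreover,
\[
\|D_hx\|_r\le\frac{\|x\|_s\|h\|_r}{s-r},\qquad\|\D x\|_r\le\frac{\|x\|_s}{s-r},\qquad \|\J p\|_{r,s},\ \|\J p\|_{s,r}\le\frac{\|p\|_s}{s-r}.
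\]
\end{lem}

\begin{proof}
Put $u=\|h\|_r$. The series $x_d\circ(\iota+h)$ is the sum, over all sets of active strings of $x_d$, of the result of joining $h$ to the strings in that set. The sets of size $j$ contribute at most $\binom dj r^{d-j}u^j\|x_d\|$. All the bounds now follow from the binomial theorem and the inequalities
\[
dr^{d-1}\le\frac{(r+u)^d-r^d}{u}\le\sum_{a+b=d-1}r^as^b\le\frac{s^d}{s-r}\qquad(0<u\le s-r).\qedhere
\]
\end{proof}

\subsection{The Schwinger-Dyson planar tangle}

Fix $R'>R>2$ for the rest of the paper. A \emph{potential} is a self-adjoint element $v=v_0+w$ of $(Gr_0\cP)^{(R'+1)}$.

We regard a closed diagram as a number by adding the values of its two shadings. For $x\in Gr_0\cP$, let $\tau_t(x)$ be the result of attaching $t$ to all strings of $x$. For a matrix $m$, put
\[
\begin{tikzpicture}[thick,scale=.5]
\node[left] at (-3.6,.5) {$T_t(m)=$};
\draw[Box] (0,0) rectangle (2,1); \node at (1,.5) {$m$};
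\draw[Box] (-2.5,0) rectangle (-1,1); \node at (-1.75,.5) {$t$};
\draw[Box] (3,0) rectangle (4.5,1); \node at (3.75,.5) {$t$};
\draw[thickline] (0,.5)--(-1,.5); \draw[thickline] (2,.5)--(3,.5);
\draw[rounded corners] (1,1)--(1,1.8)--(-3.3,1.8)--(-3.3,-.8)--(1,-.8)--(1,0);
\begin{scope}[xshift=16cm]
\node[left] at (-4.4,.5) {$\Lambda_1m=$};
\draw[Box] (0,0) rectangle (2,1); \node at (1,.5) {$m$};
\draw[Box] (-3.3,0) rectangle (-1,1); \node at (-2.15,.5) {$TL_\infty$};
\draw[thickline] (0,.5)--(-1,.5); \draw[thickline] (2,.5)--(3,.5);
\draw[rounded corners] (1,1)--(1,1.8)--(-4.1,1.8)--(-4.1,-.8)--(1,-.8)--(1,0);
\node[right] at (3.2,.5) {$\in Gr_0\cP$.};
\end{scope}
\end{tikzpicture}
\]
Define $\Lambda_2m$ in the same way with left and right exchanged, and let $\Lambda=\Lambda_1+\Lambda_2$. We write $\tau$ and $T$ when $t=TL_\infty$. If $t$ is $r$-bounded, then $\tau_t$, $T_t$ and $Tr_k^t$ are $\|\cdot\|_r$-continuous. Since $TL_\infty$ is $2$-bounded,
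\begin{equation}\label{Lambda}
\|\Lambda m\|_r\le\|m\|_{2,r}+\|m\|_{r,2}.
\end{equation}

\begin{defi}
An $R$-bounded $t$ \emph{satisfies the Schwinger-Dyson planar tangle with potential $v$} if
\begin{equation}\label{SD}
\tau_t(\D v\cdot p)=T_t(\J p)\qquad\text{for all polynomial fields }p.
\end{equation}
\end{defi}

This is the tangle of \cite{N15b} with test box $\iota\cdot p$. Since $p$ may be taken with a single shading, nothing is lost by adding the shadings.

We record four identities, the first for any rotation invariant $t$:
\begin{equation}\label{four}
\tau_t(D_hx)=\tau_t(\D x\cdot h),\quad T(mm')=T(m'm),\quad T(D_hm)=\tau(D_h\Lambda m),\quad T(\J h)=\tau(D_hv_0).
\end{equation}
In the first three, the two sides are the same diagrams on the sphere, up to rotations of $t$ or $TL_\infty$. In the third, $\Lambda_1$ accounts for the terms in which $h$ is joined to a right string of $m$, and $\Lambda_2$ for the others. For the fourth, write $\tau(D_hv_0)=\tau(\iota\cdot h)$ and sort the Temperley-Lieb diagrams by the partner of the first point.

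\begin{lem}\label{unique}
If $\|w\|_{R'+1}\le R'-R$, then \eqref{SD} has at most one $R$-bounded solution.
\end{lem}

\begin{proof}
Let $t,t'$ be two solutions. Let $a_d$ be the least bound for the operation of attaching $t-t'$ to $d$ consecutive strings of a box. Put $s=R+1$ and $a=\sup_da_ds^{-d}\le2$. Equation \eqref{SD} reads
\[
\tau_t(\iota\cdot p)=T_t(\J p)-\tau_t(\D w\cdot p).
\]
If $\iota\cdot p$ has $d$ strings, each side pairs it with a box that does not depend on $p$. These two boxes are equal because the pairing is non-degenerate, so we may attach the identity to $d$ consecutive strings of any box. Subtracting the same identity for $t'$ gives
\[
a_d\le2\sum_{i+j=d-2}a_iR^j+\sum_n\|(\D w)_n\|\,a_{n+d-1}\le a\,s^{d-1}\big(2+\|\D w\|_s\big).
\]
By Lemma \ref{est}, $\|\D w\|_s\le1$. Hence $a\le3a/s$, and $a=0$ because $s>3$.
\end{proof}

\begin{lem}\label{faithful}
Let $t$ be a rotation invariant $R$-bounded solution of \eqref{SD}. If $x\in Gr_k\cP$ and $Tr_k^t(x\wedge_kz)=0$ for all $z\in Gr_k\cP$, then $x=0$.
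\end{lem}

\begin{proof}
For polynomials $x,z$ with $l$ consecutive passive strings each, let $x\cdot z\in Gr_0\cP$ be obtained by joining the passive strings underneath. Call $x$ \emph{null} if $\tau_t(x\cdot z)=0$ for all $z$. The hypothesis says that $x$ is null with $l=2k$.

Given a null $x$, attach $t$ to its first $j-1$ active strings and declare the $j$th passive. Let $x'$ be the sum of the results over $j\ge1$. We claim that $x'$ is null. Let $z$ have $l+1$ passive strings. Join $l$ of them to $x$, and take the outermost one as the root. This gives a field $p$ whose active strings are those of $x$ followed by those of $z$. On the left of \eqref{SD}, every term has the form $\tau_t(x\cdot z')$ and so vanishes. The same is true of the terms on the right in which the slot belongs to $z$. The terms in which the slot belongs to $x$ add up to $\tau_t(x'\cdot z)$, which proves the claim.

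If $x\ne0$ has top degree $d\ge1$, then $x'$ has top degree $d-1$ and the same leading box. Repeating the step gives a non-zero null box with no active strings. Pairing it with its mirror image contradicts positive definiteness.
\end{proof}

\section{Free Transport}

\subsection{Constructing the transport element}

\begin{prop}\label{MAprop}
There is $\epsilon\in(0,R'-R]$, depending only on $R$ and $R'$, with the following property. If $v$ is a potential with $\|v-v_0\|_{R'+1}<\epsilon$, then there is a self-adjoint, rotation invariant $g\in(Gr_0\cP)^{(R')}$ such that $f=\D g$ and $y=\iota+f$ satisfy
\begin{equation}\label{small}
\|f\|_{R'}<\min\{1,\ R-2,\ R'-R\}
\end{equation}
and the Monge-Amp\`ere equation
\begin{equation}\label{MA}
\Sy(v\circ y)=\Sy\big(v_0+\Lambda\log\J y\big).
\end{equation}
Here $\log\J y=\log(1+\J f)$ is defined by its power series.
\end{prop}

\begin{proof}
Let $B$ be the real Banach space of self-adjoint $\hat g\in(Gr_0\cP)^{(R')}$ with $\Sy\hat g=\hat g$. For $\hat g\in B$, define $f$ by $\iota\cdot f=\hat g$. Then $\|f\|_{R'}\le\|\hat g\|_{R'}$, and $f=\D g$ for $g=\sum_{d>0}\hat g_d/d$. Since $v_0\circ y=\frac12\,y\cdot y$, equation \eqref{MA} says that $\hat g$ is a fixed point of
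\[
F(\hat g)=\Sy\Big(\Lambda\log(1+\J f)-\tfrac12\,f\cdot f-w\circ(\iota+f)\Big).
\]
Reflection fixes $f$ and $w$ and exchanges $\Lambda_1$ with $\Lambda_2$, so $F(\hat g)$ is self-adjoint.

Expand $F$ into terms multilinear in $\hat g$. In the linear term $\Lambda\J f$, we cap off $2j+2$ strings of $\hat g$ in $2c_j$ ways, for each $j\ge0$. Its norm is therefore at most
\[
\theta=2\sum_{j\ge0}c_j(R')^{-2j-2}=1-\sqrt{1-4/(R')^2}<1.
\]
By \eqref{Lambda} and Lemma \ref{est}, the $j$-linear term $\Lambda((\J f)^j)$ has norm at most $2(R'-2)^{-j}$. The $j$-linear term of $w\circ(\iota+f)$ has norm at most $\sum_d\binom dj(R')^{d-j}\|w_d\|\le\|w\|_{R'+1}<\epsilon$. So on the ball of small radius $u$ in $B$, the map $F$ is bounded by $\phi(u)$ and has Lipschitz constant at most $\phi'(u)$, where
\[
\phi(u)=\theta u+\frac{u^2}2+\sum_{j\ge2}\frac2j\Big(\frac u{R'-2}\Big)^j+\frac{\epsilon}{1-u}.
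\]
Since $\theta<1$, we can choose first $u$, smaller than the bound in \eqref{small}, and then $\epsilon$, so that $\phi(u)\le u$ and $\phi'(u)<1$. The contraction mapping principle gives the fixed point.
\end{proof}

As in \cite{N15b}, we call $g$ the \emph{transport element}. Define $TL_\infty^{(v)}\in Gr_0[[\cP]]$ as follows. Its component with $d$ strings is a row of $d$ copies of $y$, with one copy of $TL_\infty$ attached to all their active strings and with the roots left free. The sum converges because $\|y\|_2<\infty$, and it is rotation invariant because $TL_\infty$ is.

Attaching $TL_\infty^{(v)}$ to a block of strings amounts to substituting $y$ in that block and then attaching $TL_\infty$. By Lemma \ref{est} this costs at most $2+\|f\|_2\le R$ per string, so $TL_\infty^{(v)}$ is $R$-bounded.

\begin{prop}\label{MAtoSD}
If \eqref{small} and \eqref{MA} hold, then $t=TL_\infty^{(v)}$ satisfies the Schwinger-Dyson planar tangle with potential $v$.
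\end{prop}

\begin{proof}
By Lemma \ref{est} and \eqref{small} we have $\|\J f\|_R<1$, so the series for $(\J y)^{-1}$ and $\log\J y$ converge in $\|\cdot\|_R$. Given a polynomial field $p$, put
\[
h=(\J y)^{-1}(p\circ y),\qquad\text{so that}\qquad D_hy=p\circ y.
\]
Then $\|h\|_R<\infty$. Since $R>2$, Lemma \ref{est} shows that every argument of $T$ or $\tau$ below converges in $\|\cdot\|_2$, where these functionals are continuous. As $T$ is a trace and $D_h$ is a derivation, termwise differentiation gives $T(D_h\log\J y)=T\big((D_h\J y)(\J y)^{-1}\big)$. Therefore
\begin{align*}
T_t(\J p)&=T\big((\J p)\circ y\big)=T\big(\J(D_hy)\,(\J y)^{-1}\big)&&\text{by \eqref{chain}}\\
&=T(D_h\log\J y)+T(\J h)&&\text{by \eqref{chain} and \eqref{four}}\\
&=\tau\big(D_h(\Lambda\log\J y+v_0)\big)&&\text{by \eqref{four}}\\
&=\tau\big(D_h(v\circ y)\big)&&\text{by \eqref{MA}}\\
&=\tau\big((D_pv)\circ y\big)=\tau_t(\D v\cdot p)&&\text{by \eqref{chain2} and \eqref{four}.}
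\end{align*}
In the fourth line we used that $\tau(D_hx)=\tau(\D x\cdot h)$ depends only on $\Sy x$.
\end{proof}

\subsection{Equality of the generated algebras}

Define $\eta_k\colon Gr_k^\pm\cP\to(Gr_k^\pm\cP)^{(R)}$ by $\eta_k(x)=x\circ y$. Substitution does not touch the side strings, and $y$ is its own mirror image. Hence $\eta_k$ is a unital $*$-homomorphism and $\eta_{k+1}I_k=I_k\eta_k$.

\begin{lem}\label{dense}
If \eqref{small} holds, there are polynomial fields $p_j$ with $\|p_j\circ y-\iota\|_R\to0$. Consequently $\eta_k$ has dense range.
\end{lem}

\begin{proof}
Let $K$ be the $\|\cdot\|_R$-closure of the linear space $\{p\circ y: p\text{ a polynomial field}\}$. If $z\in K$, then $q\circ z\in K$ for every polynomial field $q$, by associativity and continuity. If also $\|z-\iota\|_R\le R'-R$, then $f\circ z\in K$, by Lemma \ref{est} applied to the tails of $f$.

Put $z_0=y$ and $z_{j+1}=y-f\circ z_j$. Then $\|z_0-\iota\|_R<R'-R$, and inductively Lemma \ref{est} gives
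\[
\|z_{j+1}-\iota\|_R=\|f-f\circ z_j\|_R\le\frac{\|f\|_{R'}}{R'-R}\,\|z_j-\iota\|_R.
\]
So all $z_j$ lie in $K$ and $z_j\to\iota$, which proves the first claim. For $x\in Gr_k^\pm\cP$ we then have $\eta_k(x\circ p_j)=x\circ(p_j\circ y)\to x$.
\end{proof}

\subsection{The tower}

Write $Tr_{k,\pm}^{(v)}$ for $Tr^t_{k,\pm}$ with $t=TL_\infty^{(v)}$.

\begin{thm}\label{main}
Let $R'>R>2$ and let $\epsilon=\epsilon(R,R')$ be as in Proposition \ref{MAprop}. Let $\cP$ be a subfactor planar algebra of any depth with an admissible norm, and let $v$ be a potential with $\|v-v_0\|_{R'+1}<\epsilon$. Then:
\begin{enumerate}
\item $TL_\infty^{(v)}$ is the unique $R$-bounded solution of the Schwinger-Dyson planar tangle with potential $v$.
\item For each $k\ge0$, the map $\pi_k\eta_k$ is a trace-preserving $*$-embedding of $(Gr_k^\pm\cP,Tr_{k,\pm}^{(v)})$ into $M_{k,\pm}$. Its range generates the $C^*$-algebra $A_{k,\pm}$ and the von Neumann algebra $M_{k,\pm}$.
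\item These embeddings intertwine $I_k$ and $i_k$. Thus they generate the tower $\{M_{k,+}\}_{k\ge0}$ with its original inclusions, and for $\delta>1$ its standard invariant is $\cP$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is Proposition \ref{MAtoSD} together with Lemma \ref{unique}.

The trace $Tr_{k,\pm}$ is $\|\cdot\|_R$-continuous, and its extension to $M_{k,\pm}$ is faithful. Hence
\[
\|\pi_k(x)\|=\lim_{n\to\infty}Tr_{k,\pm}\big((x^\dagger\wedge_kx)^n\big)^{1/2n}\le\|x\|_R\qquad(x\in Gr_k^\pm\cP).
\]
So $\pi_k$ extends to a contractive $*$-homomorphism $(Gr_k^\pm\cP)^{(R)}\to A_{k,\pm}$, and $\pi_k\eta_k$ is defined. It preserves the trace because $Tr_{k,\pm}^{(v)}=Tr_{k,\pm}\circ\eta_k$, by the definition of $TL_\infty^{(v)}$. It is injective by Lemma \ref{faithful}, and its range is dense in $A_{k,\pm}$ by Lemma \ref{dense}. This proves (2).

The map $I_k$ is $\|\cdot\|_R$-bounded, so $i_k\pi_k=\pi_{k+1}I_k$ holds on the completion. Thus $i_k\pi_k\eta_k=\pi_{k+1}\eta_{k+1}I_k$, and (3) follows from Theorem \ref{GJS}.
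\end{proof}

\begin{cor}\label{GNS}
Let $v$ be as in Theorem \ref{main}, and let $t$ be any $R$-bounded solution of \eqref{SD}. Then the $Tr^t_{k,+}$ are faithful tracial states on the algebras $Gr_k^+\cP$. Their GNS constructions give towers of $C^*$-algebras and von Neumann algebras isomorphic to $\{A_{k,+}\}$ and $\{M_{k,+}\}$, by trace-preserving isomorphisms.
\end{cor}

\begin{proof}
By Theorem \ref{main}, $t=TL_\infty^{(v)}$, and $\pi_k\eta_k$ acting on $L^2(M_{k,+})$ is a GNS representation of $Tr^t_{k,+}$.
\end{proof}

\begin{rem}
Self-adjointness of $v$ and a growth bound on $t$ are left implicit in \cite{N15b}. The growth bound is the usual hypothesis for uniqueness; see \cite{GMS06,HN18}. For the norm of Example \ref{hilbert} it says just that $|\tau_t(x)|\le\|x\|_R$ on $Gr_0^\pm\cP$, because attaching a component of $t$ is adjoint to juxtaposition with its reflection.
\end{rem}

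\section{Free Araki-Woods Algebras}\label{AW}

We now assume that $\cP$ has finite depth and translate our results into the coordinates of \cite{N15b}.

\subsection{Comparison of norms}

In \cite{N15b} one fixes an embedding of $\cP$ into the planar algebra of a finite bipartite graph \cite{JP11}. Let $E$ be its set of oriented edges, $e^\circ$ the reverse of $e$, and $\mu$ the Perron-Frobenius eigenvector. For an edge $e$ from $a$ to $b$, put $\sigma(e)=(\mu(b)/\mu(a))^{1/2}$. Boxes become linear combinations of loops $e_1\cdots e_{2n}$, and
\begin{equation}\label{words}
\mathrm{cap}(ee')=\delta_{e'=e^\circ}\,\sigma(e),\quad \iota\cdot\iota=\sum_{e\in E}\sigma(e)\,ee^\circ,\quad \rho(ue)=\sigma(e)^2eu,\quad(e_1\cdots e_{2n})^*=e_{2n}^\circ\cdots e_1^\circ.
\end{equation}
Juxtaposition concatenates loops with the same base point and is zero otherwise.

The free Araki-Woods factor $M$ of \cite{S97} is generated by operators $C_e=C_{e^\circ}^*$. It has a faithful normal state $\varphi$ whose moments are sums over non-crossing pairings, with covariance $\varphi(C_eC_{e'})=\mathrm{cap}(ee')$. The linear map $\hat c$ replaces each letter $e$ by $C_e$. For $e$ starting at an even vertex, the operators
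\[
X_e=\frac{C_e+C_{e^\circ}}{\sqrt{\sigma(e)+\sigma(e^\circ)}},\qquad X_{e^\circ}=\frac{i(C_e-C_{e^\circ})}{\sqrt{\sigma(e)+\sigma(e^\circ)}}
\]
are semicircular of variance $1$ and norm $2$. Let $|x|_1$ be the sum of the absolute values of the coefficients of $\hat c(x)$, expanded formally in the $X_e$, and put $\|x\|_\sigma=\max_j|\rho^jx|_1$. The norm used in \cite{N15b} is $\|x\|_{r,\sigma}=\sum_d\|x_d\|_\sigma r^d$.

Let $\cT_n$ be the span of all words $e_1\cdots e_{2n}$, loops or not, whose \emph{weight} $\prod_i\sigma(e_i)$ is $1$. The cap and cup in \eqref{words} satisfy the zig-zag identities, and $\rho^{2n}=1$ on $\cT_n$. So with concatenation as juxtaposition, $\cT$ is an unshaded planar algebra, in general not spherical. For $n\ge1$ we have $\cP_n\subset\cT_n$.

\begin{lem}\label{compare}
The norm $\|\cdot\|_\sigma$ is admissible on $\cT$. There are a constant $\kappa\ge1$ and an admissible norm on $\cP$ that equals $\kappa\|\cdot\|_\sigma$ on $\cP_n$ for all $n\ge1$.
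\end{lem}

\begin{proof}
We check Definition \ref{adm} on $\cT$. Property (1) holds because the $X_e$ are self-adjoint and $*$ conjugates $\rho$ to $\rho^{-1}$. A rotation of a concatenation is one factor inserted into a rotation of the other, which gives (2). A cap replaces $X_eX_{e'}$ by $\varphi(X_eX_{e'})$, of modulus at most $1$, and a rotation of a capped box is a capped rotation of the box. This gives (3).

Restrict the norm to $\cP_n$ for $n\ge1$, and give $\cP_0$ a multiple of the maximum norm small enough for (3). Juxtaposition in $\cP$ is concatenation followed by a fixed linear map on the two letters at a junction, which tests whether the base points agree. The same is true after any rotation. Juxtaposition with an element of $\cP_0$ acts on one letter. Hence (2) holds up to a constant $\kappa\ge1$ independent of the degrees. Multiplying all norms by $\kappa$ removes this constant and preserves (1) and (3).
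\end{proof}

The constant term of a potential plays no role. So Theorem \ref{main} applies whenever $\|v-v_0\|_{R'+1,\sigma}<\epsilon/\kappa$, and it gives $\|g\|_{R',\sigma}<\infty$. This covers the radii $R'>R\ge4\delta^{1/2}$ of \cite{N15b}.

In place of $\pi_k$, that paper uses linear maps $\hat c_k$ which send active letters $e$ to $C_e$, and the $2k$ passive letters to creation and annihilation operators. These maps are $\|\cdot\|_R$-bounded because $\|X_e\|=2<R$. By Lemma \ref{dense}, $\hat c_k\eta_k(Gr_k^\pm\cP)$ and $\hat c_k(Gr_k^\pm\cP)$ have the same norm closure. This gives the equalities of algebras in \cite[Theorems 4.6 and 4.9]{N15b} in their original form.

\subsection{Transport of the generators}

For a field $q$, let $e\circ q$ be the series in words obtained by joining $q$ to the single letter $e$. Put $\D_ev=e\circ\D v$ and $\partial_eu=\sigma(e)\sum_{u=u_1e^\circ u_2}u_1\otimes u_2$. A state $\psi$ on words is a \emph{free Gibbs state} with potential $v$ if
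\begin{equation}\label{gibbs}
\psi\big((\D_ev)u\big)=(\psi\otimes\psi)(\partial_eu)\qquad\text{for all }e\in E\text{ and all words }u.
\end{equation}

\begin{prop}\label{ambient}
If $\|v-v_0\|_{R'+1,\sigma}<\epsilon/\kappa$, then the operators $Y_e=\hat c(e\circ y)=Y_{e^\circ}^*$ generate the same $C^*$-algebra as the $C_e$. Their joint law $\psi$ under $\varphi$ is a free Gibbs state with potential $v$.
\end{prop}

\begin{proof}
In positive degree, the inclusion $\cP\subset\cT$ respects $\iota$, rotations and caps. It also respects the joining of two boxes along a string, since a non-zero term forces the base points to agree. Equation \eqref{MA} involves only these operations, so it holds in $\cT$. So does \eqref{small}, because $\kappa\ge1$. The proof of Lemma \ref{dense} uses only admissibility. Applied in $\cT$, it shows that $C_e=\lim_j\hat c((e\circ p_j)\circ y)$ is a norm limit of polynomials in the $Y_{e'}$.

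The proof of Proposition \ref{MAtoSD} also applies in $\cT$, once we specify the outer region of each closed diagram. Mark the distinguished interval of the test box $\iota\cdot p$. In $h=(\J y)^{-1}(p\circ y)$ the marked region still meets the boundary, so $h$ is an absolutely convergent sum of fields with one marked interval each. Every closed diagram in that proof contains exactly one mark, and we evaluate it with the marked region outside. The estimates are unaffected, since we may rotate before capping. Each step regroups terms, applies an isotopy of the marked sphere, or applies an identity inside a disc that avoids the mark. Each step therefore remains valid. At the two ends of the computation the marked region is the outer region in \eqref{SD}, so \eqref{SD} holds in $\cT$.

On $\cT$ we have $\tau=\varphi\circ\hat c$, so \eqref{SD} with $\iota\cdot p=eu$ is \eqref{gibbs} for $eu\in\cT$. For all other words both sides of \eqref{gibbs} vanish. Indeed, $e\circ y$ and $\D_ev$ consist of words of odd length and weight $\sigma(e)$, while $\varphi\circ\hat c$ vanishes on words outside $\cT$.
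\end{proof}

\begin{rem}
Sending the canonical generators to the $Y_e$ thus defines a state-preserving isomorphism from the von Neumann algebra of $\psi$ onto $(M,\varphi)$. It carries the subalgebra generated by $Gr_0\cP$ onto $W^*(\hat c\,\eta_0(Gr_0\cP))=W^*(\hat c(Gr_0\cP))$. This is how the last assertion of \cite[Theorem 4.6]{N15b} has to be read. The assignment $C_e\mapsto Y_e$ need not extend to an automorphism of $M$ itself, since $v=(1+s)v_0$ gives $Y_e=(1+s)^{-1/2}C_e$.
\end{rem}

\end{document}
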